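# Antisymmetrization of composite fermionic states with asymptotically one Toffoli gate per qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** I give an exact, deterministic first-quantization algorithm that antisymmetrizes a target of $N_T$ fermions with a spatially separated projectile of $N_p\le N_T$ fermions, each stored on $n$ qubits. With $N=N_T+N_p$, it uses one Dicke state and $N_T(n-1)+O(N+N_pn\log N)$ Toffoli gates. All exchanges take place in a single pass over the target, through a Reed–Solomon encoding of the projectile. For $N_p=o(N/\log^2N)$, the cost including the Dicke state is $(1+o(1))Nn$. The existing algorithm uses $N_TN_p$ register swaps, and for $N_p\ge2$ every swap network needs at least $(3N_T-1)/2$. I prove that the new leading constant is optimal among circuits that route registers under the control of the Dicke state. A second circuit handles every $N_p$ with the optimal order of $Nn$ elementary gates and logarithmic depth.

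---

Nuclear reactions are a natural application of fault-tolerant quantum computers, since a collision can be followed in real time without selecting channels in advance. The colliding wave packets need a large box. This favors first quantization, where the memory grows only logarithmically with the volume [1,2]. In this mapping the Pauli principle has to be built into the initial state.

Sorting methods [3,4] and recursive methods [5] can supply antisymmetric starting states for each nucleus. Once the two nuclei have been projected separately onto their eigenstates, their product must still be antisymmetrized. Stetcu [6] showed how to do this when one qubit of each particle tells the two nuclei apart. A Dicke state enumerates the assignments of particles to the projectile, $Z$ gates supply the signs, and $N_TN_p$ multi-controlled swaps move the particles. The cost of the controls was not bounded in general.

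Results obtained for other purposes already lower the number of swaps. Groenland *et al.* [7] proved that $\lceil3N/2\rceil-2$ optional transpositions are necessary and sufficient to send two objects to any ordered pair of $N$ positions. They also showed that $(2+o(1))N$ suffice for any fixed number of objects. For block encodings, Summer and Jamet [8] recently gave controlled-swap networks with the optimal leading count $3N/2$ for pairs and triples, leaving larger sets open. Classical compaction circuits [9–11] move any number of objects at linear cost, with large constants.

Here I show that the coefficient $3/2$, which no swap network can beat, drops to $1$ if the particles are encoded while they are moved. Given the Dicke state, the number of Toffoli gates, with all control logic included, is

$$
C=N_T(n-1)+O(N+N_pn\log N). \tag{1}
$$

The circuit uses $O(N+N_pn\log N)$ ancillae. I also prove a matching lower bound $(N-1)(n-1)$ for a class that contains both this circuit and all swap networks. In Toffoli counts, Clifford gates, Pauli measurements and feed-forward are free, and an AND written into a fresh qubit counts as one Toffoli gate.

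The construction combines several known ideas. Storing values at prescribed keys by interpolation comes from coding theory and cryptography [12,13]. Erasure of an AND by measurement is due to Jones and Gidney [14], and the postponement of its phase correction to Gidney [15]. The cost of many reads has been shared before, in classical circuits [16] and in quantum lookups of classical tables [17]. The new step is an in-place exchange of many quantum registers in which one AND per qubit does both the reading and the writing.

To set up the problem, write $k=N_p$, $m=n-1$ and $\ell=\lceil\log_2N\rceil$, and take $N\ge4$. Register $i$ consists of a label qubit $s_i$ and $m$ data qubits $x_i$. The input $|\Phi\rangle$ is antisymmetric in its first $N_T$ registers, whose labels are $0$, and in its last $k$ registers, whose labels are $1$. These are the assumptions of Ref. [6]. The state is otherwise arbitrary and may be entangled with other particle species. The Pauli principle gives $N_T\le2^m$, so $\ell\le n$. I write $y_j=x_{N_T+j}$ for the projectile data. All additions of bit strings are modulo two.

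For each $k$-element set $S\subset\{1,\dots,N\}$, list its elements as $a_1,\dots,a_k$ so that

$$
a_j=N_T+j\quad\text{whenever }N_T+j\in S. \tag{2}
$$

Let $\pi_S$ exchange registers $a_j$ and $N_T+j$ for every $j$. The nontrivial exchanges are disjoint, and there is one for each element of $S$ among the first $N_T$ positions. The required state is

$$
|\Psi\rangle=\binom Nk^{-1/2}\sum_S\operatorname{sgn}(\pi_S)\,\pi_S|\Phi\rangle . \tag{3}
$$

Indeed, every permutation is uniquely a product $\pi_Sh$, where $h$ acts within the two nuclei, and $\operatorname{sgn}(h)h|\Phi\rangle=|\Phi\rangle$. Equation (3) is therefore proportional to the full antisymmetrizer applied to $|\Phi\rangle$. It is normalized because different sets $S$ give different label strings.

The labels start in a known basis state. They can thus be reset and loaded with the Dicke state $D^N_k$, the uniform superposition of the indicator strings of all $S$. Applying $Z$ to the first $N_T$ labels gives $\operatorname{sgn}(\pi_S)$, as in Ref. [6]. It remains to apply $\pi_S$ to the data, controlled by the labels. No separate Dicke register has to be uncomputed.

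Consider first $k=1$. For each $i\le N_T$, compute $u_i=s_i(x_i+y_1)$, and then add every $u_i$ to both $x_i$ and $y_1$. This performs the exchange with $(N-1)m$ Toffoli gates. An exchange preserves the sum of the two exchanged values, so $u_i$ is still the same AND of the updated registers. It can be erased by measurement at no Toffoli cost.

With several projectile particles, each selected target register must find its own partner. Trying all partners costs a factor $k$, which a code avoids. Suppose that $E$ is a fixed binary linear map from $R$ bits to $N$ words of $m$ bits. Suppose also that $D_S$ is a binary linear map, depending on $S$, such that

$$
(ED_S\,y)_{a_j}=y_j\qquad\text{for all }y\text{ and }j=1,\dots,k. \tag{4}
$$

The short table $z=D_Sy$ then offers the correct partner at every selected position. Reading $(Ez)_i$ takes only CNOT gates, because $E$ does not depend on $S$. With $R$-qubit work registers $z$ and $p$ initially zero, the exchange proceeds as follows.

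1. Compute $z=D_Sy$.
2. For each $i\le N_T$, compute $u_i=s_i\,[x_i+(Ez)_i]$ and add it to $x_i$. Accumulate $p=E^{\mathsf T}u$ with CNOT gates, where $u_i=0$ for $i>N_T$.
3. Uncompute $z$, which is possible because $y$ has not changed.
4. Add $D_S^{\mathsf T}p$ to $y$. Call the resulting data $x'$ and $y'$.
5. Compute $z'=D_Sy'$. Measure $u$ and $p$ in the $X$ basis, correct the phase as described below, and uncompute $z'$.

To verify the procedure, take a computational basis input. By Eq. (4), $u$ vanishes outside $S$ and

$$
u_{a_j}=x_{a_j}+y_j. \tag{5}
$$

This includes the case $a_j=N_T+j$, where both sides are zero. Step 2 therefore writes $y_j$ into position $a_j$. Next, for any vector $v$ of $k$ words,

$$
v\cdot D_S^{\mathsf T}p=(ED_Sv)\cdot u=\sum_jv_j\cdot u_{a_j}.
$$

Hence $(D_S^{\mathsf T}p)_j=u_{a_j}$, and step 4 replaces $y_j$ by the old value $x_{a_j}$. The data have now been permuted by $\pi_S$.

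The sums in Eq. (5) are unchanged by this permutation. For $i\le N_T$ we thus have

$$
u_i=s_i\,[x_i'+(Ez')_i]. \tag{6}
$$

Both $u$ and $p=E^{\mathsf T}u$ are functions of the registers that are kept. Their $X$-basis outcomes $c$ and $c'$ are consequently uniform, and the measurement only multiplies each basis state by $(-1)^{(c+Ec')\cdot u}$. By Eq. (6), this phase is a known product of CZ gates between the labels and the qubits of $x'$ and $z'$. Applying those gates cancels it. For every outcome, the circuit implements the controlled permutation exactly and leaves nothing entangled with the particles.

Step 2 costs $N_Tm$ Toffoli gates. Each qubit of $u$ is idle after its use in that step, so it can be measured immediately and reused. The other steps call the map $|y,z\rangle\mapsto|y,z+D_Sy\rangle$ four times and its transpose once. The transpose is the same circuit conjugated by Hadamard gates on both registers. If one call costs $\tau$ Toffoli gates, then

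$$
C\le N_Tm+5\tau. \tag{7}
$$

For $k=2$, which covers either nucleon species of an $\alpha$ particle, the code is very simple. Give the positions distinct $\ell$-bit names $w(i)$, with $w(N-1)=0\cdots0$ and $w(N)=1\cdots1$. The nonzero string $\Delta=\sum_is_iw(i)$ is obtained with CNOT gates. Let $t$ be the indicator of its first nonzero bit:

$$
t_1=\Delta_1,\qquad t_b=\Delta_b\Big(1+\sum_{d<b}t_d\Big)\ \ (1<b<\ell),\qquad t_\ell=1+\sum_{d<\ell}t_d .
$$

This takes $\ell-2$ ANDs. Let $a_1$ be the element of $S$ with $t\cdot w=0$ and $a_2$ the element with $t\cdot w=1$. The choice of names ensures Eq. (2). Now set

$$
z_0=y_1,\qquad z_b=t_b(y_1+y_2),\qquad (Ez)_i=z_0+\sum_{b=1}^{\ell}w_b(i)z_b .
$$

Then $(Ez)_i=y_1+[t\cdot w(i)](y_1+y_2)$, which is Eq. (4). The transpose is $D_S^{\mathsf T}p=(p_0+q,\,q)$ with $q=\sum_bt_bp_b$.

Because $\sum_bt_b=1$, each of these two maps needs only $(\ell-1)m$ Toffoli gates. The strings $z$, $z'$ and $t$ can be erased by measurement, so only three calls are charged. The complete count is

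$$
C=(N_T+3\ell-3)(n-1)+\ell-2. \tag{8}
$$

For every $N_T\ge25$, this is below the $\lceil3N_T/2\rceil(n-1)$ Toffoli gates of the shortest swap network [7,8]. Table I evaluates the formulas for a heavy target.

**Table I.** Toffoli counts for $\alpha+{}^{208}$Pb with $n=16$, corresponding to a $32^3$ lattice with spin. The Dicke state, common to all three methods, is excluded. Control logic is charged only in the last column.

| Species | $N_T$ | Ref. [6], $2N_Tn$ | Shortest swap network | Eq. (8) |
|---|---|---|---|---|
| Protons | 82 | 2624 | 1845 | 1505 |
| Neutrons | 126 | 4032 | 2835 | 2165 |

For general $k$, identify position $i$ with the element $\alpha_i$ of the field $\mathbb F_{2^\ell}$ whose bits are those of $i-1$. Split each data word into $\ell$-bit symbols, padding with zeros. Symbol by symbol, let $D_Sy$ be the coefficients of the polynomial $f$ of degree less than $k$ with

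$$
f(\alpha_{a_j})=y_j,\qquad j=1,\dots,k.
$$

Let $E$ evaluate $f$ at $\alpha_1,\dots,\alpha_N$ and drop the padding. Both maps are binary linear, and Eq. (4) holds by construction. The supplemental material shows that finding the addresses $a_j$ and interpolating take $\tau=O(N+kn\ell)$ Toffoli gates and as many ancillae. Together with Eq. (7), this proves Eq. (1).

The supplement also prepares the Dicke state exactly with an expected $O(N+k\ell^3)$ Toffoli gates. Only the running time of that preparation is random, and it never touches the nuclear data. Since $n\ge\ell$, the expected total is

$$
C_{\rm total}=(1+o(1))\,Nn\qquad\text{for }N\to\infty,\quad N_p=o(N/\log^2N). \tag{9}
$$

If the Dicke state is supplied, $N_p=o(N/\log N)$ suffices.

No network of controlled swaps on the $N$ registers, at $m$ Toffoli gates per swap, reaches Eq. (9) when $k\ge2$. Suppose that a network of $L$ swaps can carry the last $k$ positions onto every $S$. Precede it by $\lceil3k/2\rceil-2$ swaps that send two objects to any ordered pair of those $k$ positions [7]. The combined network reaches any ordered pair of the $N$ positions. The lower bound of Ref. [7] then gives

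$$
L\ge\lceil3N/2\rceil-\lceil3k/2\rceil\ge(3N_T-1)/2 .
$$

One may ask whether a better code would lower the cost further. Define a *label-controlled circuit* as one that leaves the label values unchanged and has free access to all functions of them. On the data and ancillae, it may use Clifford gates, Pauli measurements with feed-forward, and Pauli gates or phases controlled by those functions. It may also use $C$ Toffoli gates, each having such a function as one of its controls. Swap networks belong to this class. So does the circuit above, in which data are only ever multiplied by functions of $S$.

Suppose that, for every measurement record, such a circuit coherently applies to arbitrary data some permutation $\sigma_S$ that takes the last $k$ positions onto $S$. I claim that

$$
C\ge(N-1)(n-1). \tag{10}
$$

To prove this, maximally entangle the data with $Nm$ reference qubits, include all $A$ ancillae from the start, and fix a measurement record. Each $S$ defines a branch of the computation. Follow a group $G$ of Pauli operators, modulo phases, that have the state of every branch as an eigenvector. Initially $G$ has dimension $2Nm+A$ over $\mathbb F_2$.

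A Clifford gate conjugates $G$, and a label-controlled Pauli gate changes only eigenvalues. If a measured Pauli operator does not commute with all of $G$, keep the commuting subgroup and add the measured operator. The dimension is unchanged in all these cases. In each branch, a Toffoli gate acts as the identity or as one fixed CNOT. Elements that commute with $Z$ on the control and $X$ on the target of that CNOT survive in every branch, so at most two dimensions are lost. At the end, $\dim G\ge2Nm+A-2C$.

Now let an element of the final group act as $Q_i$ on data register $i$ and as $P_j$ on reference register $j$. In branch $S$, reference $j$ is maximally entangled with register $\sigma_S(j)$, which forces $Q_{\sigma_S(j)}=P_j$. The multiset $\{Q_i:i\in S\}$ is therefore the same for every $S$. Comparing sets that differ in one element shows that all $Q_i$ are equal. This leaves at most $2m$ dimensions on the data and reference. Elements acting only on the ancillae commute and contribute at most $A$ more. Hence $2Nm+A-2C\le2m+A$, which is Eq. (10).

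Leaving this class cannot gain much in a large box. The supplement proves that any exact, deterministic protocol made of Clifford gates, Pauli measurements and Toffoli gates satisfies

$$
C\ge\tfrac13\big[N(n-1-\lceil\log_2N_T\rceil)-2n\big]. \tag{11}
$$

This holds even if the protocol works only on valid inputs $|\Phi\rangle$ and receives the Dicke state for free.

When the two nuclei have comparable sizes, the last term of Eq. (1) dominates. For that regime, the supplement gives a unitary circuit for Eq. (3) with

$$
O(Nn)\ \text{one- and two-qubit gates},\qquad\text{depth }O(\log N+\log n), \tag{12}
$$

for every $N_p\le N_T$. It uses $O(Nn)$ ancillae and all-to-all connectivity, and its gate count is optimal up to a constant. This second circuit is a fairly direct application of classical compaction [11] and of the Dicke-state circuit of Huang *et al.* [18].

In summary, a light projectile can be antisymmetrized with a heavy target for the same leading Toffoli count as a single nucleon. That count is below the cost of every swap network and is asymptotically optimal among label-controlled circuits. The saving is paid for with additional CNOT gates for $E$ and $E^{\mathsf T}$. Equation (8) has small explicit constants, whereas the general bounds rely on subroutines with large ones. I therefore claim no advantage at realistic sizes for $N_p\ge3$. The lower bounds concern exact circuits, and the best constant for $N_p\sim N_T$ remains open.

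Since $\pi_S$ is its own inverse, the same circuit also brings any $k$ selected registers to fixed positions. Selections of this kind occur in every query of first-quantized block encodings [8,19], so the coded exchange may also be useful during the time evolution of the reaction.

## References

[1] E. Rule and I. Stetcu, arXiv:2603.26881.

[2] L. Spagnoli, C. Lissoni, and A. Roggero, Quantum **10**, 2200 (2026).

[3] D. S. Abrams and S. Lloyd, Phys. Rev. Lett. **79**, 2586 (1997).

[4] D. W. Berry *et al.*, npj Quantum Inf. **4**, 22 (2018).

[5] E. Rule *et al.*, arXiv:2509.07279.

[6] I. Stetcu, arXiv:2512.16138.

[7] C. Groenland, T. Johnston, J. Radcliffe, and A. Scott, Discrete Math. Theor. Comput. Sci. **27**:3 (2025), arXiv:2208.06630.

[8] A. Summer and F. Jamet, arXiv:2610.03686.

[9] N. Pippenger, J. Comput. Syst. Sci. **52**, 53 (1996).

[10] G. Asharov, W.-K. Lin, and E. Shi, arXiv:2010.09884.

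[11] W.-K. Lin and E. Shi, arXiv:2102.11489, Theorem 14.1 and Corollary 14.2.

[12] I. S. Reed and G. Solomon, J. Soc. Ind. Appl. Math. **8**, 300 (1960).

[13] G. Garimella, B. Pinkas, M. Rosulek, N. Trieu, and A. Yanai, "Oblivious key-value stores and amplification for private set intersection," CRYPTO 2021.

[14] C. Jones, Phys. Rev. A **87**, 022328 (2013); C. Gidney, Quantum **2**, 74 (2018).

[15] C. Gidney, "Spooky pebble games and irreversible uncomputation," Algorithmic Assertions (2019).

[16] J. Holmgren and R. Rothblum, "Linear-size Boolean circuits for multiselection," CCC 2024.

[17] W. J. Huggins, T. Khattar, and N. Wiebe, arXiv:2506.00132.

[18] Y. Huang, W. Zi, J. He, Z. Ye, and S. Zheng, arXiv:2611.27640, Theorem 1.

[19] Y. Su, D. W. Berry, N. Wiebe, N. Rubin, and R. Babbush, PRX Quantum **2**, 040332 (2021).

[20] M. Ajtai, J. Komlós, and E. Szemerédi, Combinatorica **3**, 1 (1983).

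[21] D. V. Chudnovsky and G. V. Chudnovsky, J. Complexity **4**, 285 (1988); I. E. Shparlinski, M. A. Tsfasman, and S. G. Vlăduţ, Lect. Notes Math. **1518**, 145 (1992).

[22] J. von zur Gathen and J. Gerhard, *Modern Computer Algebra*, 3rd ed. (Cambridge University Press, 2013), Chaps. 9 and 10.

[23] T. Khattar *et al.*, "Verifiable quantum advantage via optimized DQI circuits" (2025).

[24] M. Beverland, E. Campbell, M. Howard, and V. Kliuchnikov, Quantum Sci. Technol. **5**, 035009 (2020).

---

## Supplemental material

This supplement bounds the cost of $D_S$ and of the Dicke state, and proves Eqs. (11) and (12). The constructions use four published results.

- **Compaction [11].** A Boolean circuit of bounded fan-in and fan-out sorts $K$ records with one-bit keys and $w$-bit payloads. It has size $O(Kw)\max\{1,\operatorname{poly}(\log^*K-\log^*w)\}$ and depth $O(\log K+\log w)$. Payloads are only routed, by a permutation determined by the keys. Below, $w=\Omega(\log K)$, so the size is $O(Kw)$.
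- **Sorting [20].** There are sorting networks on $k$ items with $O(k\log k)$ comparators.
- **Multiplication [21].** Multiplication in $\mathbb F_{2^d}$ has a bilinear algorithm over $\mathbb F_2$ with $O(d)$ products.
- **Dicke states [18].** The state $D^N_k$ can be prepared exactly with $O(N)$ single-qubit gates and CNOTs in depth $O(\log N)$.

A Boolean circuit with $A$ ANDs and any number of XOR and NOT gates can add its output to a quantum register with $2A$ Toffoli gates and $A+O(1)$ ancillae. One stores each AND, forms the required parities temporarily, copies the output and reverses the computation. It therefore suffices to count ANDs.

*Finding the addresses.* Choose a power of two $B$ with $\ell\le B<2\ell$. Divide the labels into $M=\lceil N/B\rceil$ blocks, padding with zeros. Computing the OR of every block takes $O(N)$ ANDs. Compact the blocks with this OR as key and with the block number and contents as payload. This costs $O(M\ell)=O(N)$.

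The first $\min(k,M)$ records include every nonempty block. Expand them into at most $kB$ pairs consisting of a label and its address. Compact these pairs, keep the first $k$, and sort them. The result is the increasing list of the elements of $S$, at a total cost of $O(N+k\ell^2)$.

To impose Eq. (2), sort the pairs $(s_{N_T+j},j)$ lexicographically and record the comparator outcomes. Suppose that $r$ elements of $S$ lie among the first $N_T$ positions. The last $k-r$ sorted pairs then name the selected projectile positions in increasing order, and so do the last $k-r$ entries of the increasing list. Applying the recorded swaps to that list in reverse order thus gives $a_1,\dots,a_k$. This adds $O(k\ell^2)$ ANDs.

*Interpolation.* Two polynomials of degree less than $d$ over $\mathbb F_{2^\ell}$ can be multiplied with $O(d\ell)$ ANDs. To see this, regard their coefficients as binary polynomials and pack them $2\ell$ bits apart. The packed polynomials have degree less than $2d\ell$, so their product is given by one multiplication in $\mathbb F_{2^{4d\ell}}$. Packing, unpacking and reduction by the fixed field polynomial are linear.

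Put $\beta_j=\alpha_{a_j}$ and $\Lambda(\xi)=\prod_j(\xi-\beta_j)$. Lagrange's formula reads

$$
f(\xi)=\sum_j\frac{y_j}{\Lambda'(\beta_j)}\,\frac{\Lambda(\xi)}{\xi-\beta_j}.
$$

The standard algorithm [22] builds $\Lambda$ on a balanced product tree. It obtains the values $\Lambda'(\beta_j)$ by taking remainders down the tree. It then assembles $f$ from the leaves $y_j/\Lambda'(\beta_j)$ through

$$
f_{\rm parent}=f_{\rm left}\Lambda_{\rm right}+f_{\rm right}\Lambda_{\rm left}.
$$

All divisors are monic and of known degree. Newton iteration therefore reduces the remainders to products without any branching, and each level of the tree involves products of total degree $O(k)$. One symbol costs $O(k\ell\log2k)$ ANDs.

The $k$ inverses are shared by all symbols. Computing each as a power $2^\ell-2$ takes $O(\ell)$ field products, or $O(k\ell^2)$ ANDs in all. There are $\lceil m/\ell\rceil\le2n/\ell$ symbols. Including the addresses,

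$$
\tau=O(N+k\ell^2+kn\log2k)=O(N+kn\ell).
$$

The multiplications are bilinear, so every AND that involves $y$ has a function of $S$ as its other input. The circuit is thus label-controlled.

*Preparing the Dicke state.* I first prepare the uniform superposition of increasing lists of $k$ addresses. The method adapts the sorting of random strings in Ref. [4]; an alternative based on unranking is given in Ref. [23]. A single uniform address is obtained by applying Hadamard gates to $\ell$ qubits and measuring whether the value is below $N$. This succeeds with probability greater than $1/2$ and costs an expected $O(\ell)$ Toffoli gates.

Suppose that we hold the uniform superposition of increasing lists of length $d<k$, starting from $d=0$. Append $k-d$ uniform addresses and sort, measuring every comparison. Then measure which neighbors are equal. These outcomes carry exactly the order pattern of the $k$ entries, including ties.

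An observed pattern with $d'$ distinct values is realized by exactly one input for each $d'$-element set, and all these inputs have equal amplitudes. Clearing the duplicates with CNOT gates thus leaves the uniform superposition of increasing lists of length $d'$. Each new address repeats an earlier entry with probability less than $k/N\le1/2$. The expected deficit $k-d$ therefore at least halves in every round. The expected number of rounds is $O(\log2k)$, and their total cost is $O(k\ell^3)$.

Next, convert the list into its indicator string. Let $h_j\in\{0,\dots,M-1\}$ be the block containing entry $j$. Decode each offset into a $B$-bit string with a single $1$. In one sweep along the sorted list, accumulate the complete pattern of each nonempty block at its first entry. This costs $O(k\ell)$.

Give that first entry the interpolation node $h_j$, and give every other entry $j$ the dummy node $M+j-1$. These nodes are distinct field elements because $M+k\le N$. Interpolate the patterns, which have at most two symbols, by $g$. Also form $\Gamma(\xi)=\prod_j(\xi-h_j)$. Both steps cost $O(k\ell^2)$.

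The pattern of block $h$ equals $g(h)$ if $\Gamma(h)=0$ and vanishes otherwise. Evaluation at the fixed point $h$ is linear. The zero test and the masking cost $O(\ell)$ per block, hence $O(N)$ in all. Finally, erase the list by recomputing it from the indicator string with the address circuit above. What remains is exactly $D^N_k$, at an expected cost of $O(N+k\ell^3)$.

*Proof of Eq. (11).* The stabilizer nullity $\nu$ of a pure state is its number of qubits minus the dimension of its Pauli stabilizer group. It is additive under tensor products and does not increase under Clifford gates or Pauli measurements [24]. A Toffoli gate raises it by at most three, since stabilizers that commute with $Z$ on both controls and with $X$ on the target survive.

Let $\lambda=\lceil\log_2N_T\rceil$, and split each register into $\lambda$ index qubits, $m-\lambda$ further qubits and the label. Take the two nuclei to be Slater determinants of the orbitals

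$$
|j\rangle|0\rangle^{\otimes(m-\lambda)}|0\rangle\quad(0\le j<N_T),\qquad
|j\rangle|+\rangle^{\otimes(m-\lambda)}|1\rangle\quad(0\le j<k).
$$

This input, together with a Dicke state, has $\nu\le N\lambda+N$. The output $\Psi$ is the determinant of all $N$ orbitals. Let $W$ be their span.

Suppose that $\Psi$ is an eigenvector of a Pauli operator $P_1\otimes\cdots\otimes P_N$. By antisymmetry, it is also an eigenvector of the operator with $P_1$ and $P_2$ interchanged. Multiplying the two shows that $\Psi$ is an eigenvector of $O^{(1)}O^{(2)}$. Here $O\propto P_1P_2$ is a Hermitian Pauli operator, and the superscript names the particle on which it acts.

By antisymmetry, the eigenvalue $\mu=\pm1$ is the same for every pair of particles. The identity $(O^{(1)}O^{(2)})(O^{(2)}O^{(3)})=O^{(1)}O^{(3)}$ then gives $\mu=1$, so all the vectors $O^{(i)}\Psi$ coincide. This common vector is antisymmetric, because it equals $N^{-1}\sum_iO^{(i)}\Psi$. It also lies in $W^{\otimes N}$, because $O^{(i)}$ leaves every particle other than $i$ in $W$. It is therefore proportional to $\Psi$. The one-particle density matrix of $\Psi$ has support $W$, so $O$ acts as a scalar on $W$.

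The target orbitals are basis states, so $O$ contains only $I$ and $Z$ factors. It is trivial on the index qubits, because its eigenvalue is constant on $N_T>2^{\lambda-1}$ index strings. It is trivial on the next $m-\lambda$ qubits, because the projectile orbitals contain $|+\rangle$ there. It is trivial on the label, because both label values occur. Hence $P_1=P_2$ up to a phase, and likewise for every pair.

The stabilizer group of $\Psi$ thus has dimension at most $2n$, and $\nu(\Psi)\ge Nn-2n$. It follows that $N\lambda+N+3C\ge Nn-2n$, which is Eq. (11).

*Proof of Eq. (12).* Load the labels with the Dicke circuit of Ref. [18] and apply the $Z$ gates as before. For fixed keys, a compaction circuit applies a permutation matrix $P$ to its payloads. Its reversible version implements $|x,v\rangle\mapsto|x,v+Px\rangle$ with the same size and depth up to constants. Conjugating by Hadamard gates gives $|x,v\rangle\mapsto|x+P^{\mathsf T}v,v\rangle$. Since $P^{\mathsf T}P=1$, the two maps in succession take $|x,0\rangle$ to $|0,Px\rangle$. Compaction can thus be done in place.

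Compact the first $N_T$ data registers so that the $r$ registers with label $1$ come first. Compact the last $k$ so that the $r$ registers with label $0$ come first. Leave the labels where they are. For $j=1,\dots,k$, swap data registers $j$ and $N_T+j$ if $j\le r$. This condition is the $j$th sorted key of the first compaction. It can be computed, fanned out in depth $O(\log n)$, and uncomputed. Now undo both compactions.

The net permutation consists of $r$ disjoint transpositions, each joining a selected target position to an unselected projectile position. It is therefore a valid $\pi_S$ in Eq. (3). There are a constant number of stages, each of size $O(Nn)$ and depth $O(\log N+\log n)$.

To see that this size is optimal, exclude the completely filled case $k=2^m$ and take determinants of basis orbitals as inputs. In the output, the expectation of $Z$ on a given data bit of any register is the average of that $Z$ over the $N$ occupied orbitals. One can choose a projectile in which flipping this bit in a single orbital gives another valid determinant, and this changes the average. The final state of each of the $N_Tm$ target data qubits therefore depends on the projectile. Any unitary circuit must apply a two-qubit gate to each of them, and so contains at least $N_Tm/2\ge N(n-1)/4$ such gates.
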